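\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\bits}{\{0,1\}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ppoly}{\mathsf{P}/\mathsf{poly}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\sel}{\operatorname{sel}}
\numberwithin{equation}{section}
\title{Noncryptographic Barriers for\\Private Synthetic Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A differentially private algorithm can turn a dataset with $d$ binary
attributes into synthetic data with nearly the same pairwise marginals,
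given about $\sqrt d$ rows and time exponential in $d$. Ullman and Vadhan
proved that polynomial time is impossible, for any polynomial number of
rows, if one-way functions exist. We remove the cryptographic assumption
from this theorem. A polynomial-size algorithm that uses polynomially many
rows would make every $\NP$ search problem easy on average. One that uses
at most $d^{1-\gamma}$ rows, for a fixed $\gamma>0$, would give
$\NP\subseteq\Ppoly$, and the converse holds as well. Average-case hardness
of $\NP$ is likewise the exact assumption for datasets generated with
parallel $\NP$ queries, whereas hard datasets that are efficiently
samplable do require one-way functions. The proofs replace digital
signatures by a pool of $\NP$ instances and apply a leave-one-out domination
argument from the study of witness isolation. For pairwise marginals with a
superlinear number of rows, we do not obtain $\NP\subseteq\Ppoly$.
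\end{abstract}

\section{Introduction}\label{sec:intro}

Blum, Ligett, and Roth \cite{BLR} showed that a sensitive dataset can be
replaced by a synthetic one that protects each individual row and still
answers a large family of counting queries. If the rows have $d$ bits and
the queries are the pairwise marginals, then about $\sqrt d$ rows suffice,
by the method of private multiplicative weights \cite{HR,HLM}. These
algorithms take time exponential in $d$.

Dwork, Naor, Reingold, Rothblum, and Vadhan \cite{DNRRV} proved that
polynomial time cannot be achieved for general queries. Ullman and Vadhan
\cite{UV} proved the same for pairwise marginals, with any polynomial
number of rows. Both theorems assume one-way functions. The hard dataset
consists of signed messages, and an accurate output has to repeat one of
them or forge a new one. The recent lower bound for private coresets
\cite{GGK} rests on the same assumption.

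Thus private synthetic data is easy if $\NP\subseteq\Ppoly$ and hard if
one-way functions exist. To our knowledge nothing was known in between,
that is, in the worlds that Impagliazzo \cite{Imp} calls Heuristica and
Pessiland. This paper asks whether the hardness really comes from
cryptography. It shows that hardness of $\NP$ is enough.

\paragraph{The model.}
A \emph{dataset} is a list $X=(X_1,\ldots,X_n)$ of rows in $\bits^d$. Its
\emph{pairwise marginals} are the averages of $x_ix_k$ over its rows $x$,
for $1\le i\le k\le d$. A \emph{sanitizer} is a randomized circuit $M$ that
maps $X$ to a nonempty list of rows in $\bits^d$, of any length. It is
\emph{$(\varepsilon,\delta)$-private} if
\[
 \Pr[M(X)\in A]\le e^{\varepsilon}\Pr[M(X')\in A]+\delta
\]
for every set $A$ of outputs and all $X,X'$ that differ in one row. The word
\emph{private} alone means $\varepsilon=1$ and $\delta=1/(10n)$. A list is
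\emph{$\alpha$-close} to $X$ if each of its pairwise marginals is within
$\alpha$ of the corresponding marginal of $X$. The sanitizer is
\emph{$\alpha$-accurate} on a dataset, or on a distribution of datasets, if
its output is $\alpha$-close to its input with probability at least $2/3$.
Privacy is always required on all datasets.

Let $V(y,w)$ be a circuit. We call $w$ a \emph{witness} for $y$ if
$V(y,w)=1$. An \emph{$\eta$-solver} for $V$ is a circuit $B$ such that, for
uniform $y$,
\[
 \Pr[\,y\text{ has a witness and }V(y,B(y))=0\,]\le\eta.
\]
We say that \emph{$\NP$ search is easy on average} if there is a constant
$\kappa$ such that every circuit $V$ of size $\ell$ has, for every
$0<\eta\le1/2$, an $\eta$-solver of size at most $(\ell/\eta)^\kappa$.

\subsection{Results}

Throughout, $\alpha>0$ is the absolute constant of Lemma~\ref{lem:encoding}.

\begin{theorem}[Polynomially many rows]\label{thm:main}
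Fix $a\ge1$. Suppose that for every sufficiently large $d$ there is a
private sanitizer of size at most $d^a$, for datasets with some number
$n\le d^a$ of rows, that is $\alpha$-accurate on every dataset. Then $\NP$
search is easy on average.
\end{theorem}

\begin{corollary}\label{cor:main}
The hypothesis of Theorem~\ref{thm:main} has the following consequences.
\begin{enumerate}
\item Every language in $\NP$ has polynomial-size heuristic schemes under
every polynomial-time samplable distribution; that is,
$\mathsf{DistNP}\subseteq\mathsf{HeurP}/\mathsf{poly}$.
\item There is one constant $\gamma>0$ such that every language in $\NP$ has
circuits of size $2^{(1-\gamma)u}$ at all large input lengths $u$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the uniform distribution, apply Theorem~\ref{thm:main} to a verifier of
the language. The uniform distribution is complete among samplable ones, by
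Impagliazzo and Levin \cite{IL}; see \cite{BT}. For part 2 take
$\eta=2^{-u/(\kappa+1)}$, and list the at most $\eta2^u$ inputs on which the
solver fails. The solver and the list both have size
$u^{O(1)}2^{u\kappa/(\kappa+1)}$.
\end{proof}

If $\NP$ search is easy on average, then no function is one-way against
polynomial-size circuits (Lemma~\ref{lem:invert}). So
Theorem~\ref{thm:main} contains the nonuniform form of the Ullman--Vadhan
theorem for pairwise marginals. Average-case hardness of $\NP$ is not known
to yield one-way functions, and it fails to do so relative to an oracle
\cite{Wee}.

With fewer rows, worst-case hardness suffices, and it is also necessary.

\begin{theorem}[Sublinearly many rows]\label{thm:worst}
The following are equivalent.
\begin{enumerate}
\item $\NP\subseteq\Ppoly$.
\item For all large $d$ there are private sanitizers of size $d^{O(1)}$,
with $n=\lceil\sqrt d\,\log^2d\rceil$ rows, that are $\alpha$-accurate on
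every dataset.
\item For some fixed $\gamma>0$, the same holds with some $n\le d^{1-\gamma}$.
\end{enumerate}
\end{theorem}

The average-case assumption is exact too, for a natural class of data. A
\emph{generator} is a circuit $G$ that maps uniform random bits to a
dataset. It may use SAT gates, provided that no directed path contains two
of them. We write $|G|$ for its size.

\begin{theorem}[Data generated with parallel queries]\label{thm:average}
The following are equivalent.
\begin{enumerate}
\item $\NP$ search is easy on average.
\item There is an integer $a\ge1$ such that, for all large $d$ and every
generator $G$ of datasets with $n=d^a$ rows, some private sanitizer of size
at most $|G|^a$ is $\alpha$-accurate on the output distribution of $G$.
\end{enumerate}
\end{theorem}

For generators without SAT gates, hardness does require one-way functions
(Proposition~\ref{prop:samplable}). Finally, in the setting of \cite{DNRRV},
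where a query is given by a circuit, $\NP\not\subseteq\Ppoly$ rules out every
polynomial number of rows, already for one query
(Proposition~\ref{prop:single}).

\subsection{Proof overview}

We adapt an argument that Ben Daniel \cite{BD} uses against witness
isolation, following Dell, Kabanets, van Melkebeek, and Watanabe
\cite{DKMW}. Many $\NP$ instances, the \emph{sources}, are compiled into one
circuit. The reduction knows witnesses for all sources but one, and the
circuit does not reveal which one is missing. If the algorithm under attack
is useful for some member of every such \emph{pool}, then polynomially many
stored pools cover all instances.

\paragraph{One row per source.}
Let the compiled circuit accept the pairs $(j,w)$ in which $w$ is a witness
for source $j$. Row $j$ of the dataset encodes such a pair by a
probabilistically checkable proof, as in \cite{UV}. Any list with nearly the
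right marginals then decodes to an accepted pair. So, given all $n$ rows,
the sanitizer finds a witness for some source.

\paragraph{Removing a row.}
For some $j$ it finds a witness for source $j$ with probability
$\Omega(1/n)$. By privacy, it still does so when row $j$ is erased. Now it
has solved source $j$ from the witnesses of the others. We never need the
output to be a forgery, or any particular source to be hard. Storing the
other witnesses gives a circuit that solves an $\Omega(1/n)$ fraction of the
instances not solved so far, and we repeat.

\paragraph{A pool larger than a row.}
The compiled circuit lists $n$ sources, so a row has more than $n$ bits.
This proves the lower bound of Theorem~\ref{thm:worst} and no more. For
$n=d^a$ we read the sources from one short random table, along the graphs of
$n$ polynomials of constant degree. This is the Nisan--Wigderson design
\cite{NW}. Two graphs meet in only a constant number of points. As one
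source varies, every other member of the pool therefore takes a constant
number of values, and witnesses for all these values can be stored.

\paragraph{Bundles.}
Random sources may have no witness, and the sanitizer may prefer sources
that we have already solved. Both problems disappear if each member of the
pool is a \emph{bundle} of $t$ sources, and a solution must supply witnesses
for slightly fewer than the expected number of solvable ones. Almost every
bundle then has a solution. As long as many instances remain unsolved, every
solution of a typical bundle contains a witness for one of them.

\subsection{Scope and related work}

The output has to be a list of rows. Numerical answers to all pairwise
marginals can be released efficiently, by adding noise, once $n$ is a large
enough polynomial in $d$. We say nothing about lower bounds for such
outputs. Our reductions also store witnesses as advice. They therefore need
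nonuniform hardness, even to rule out uniform sanitizers.

Several ingredients are known. The use of privacy to remove a row is from
\cite{DNRRV,UV}, and Lemma~\ref{lem:encoding} is a version of the encoding
in \cite{UV}. The pool and the covering step follow \cite{BD,DKMW}. They go
back to Ko \cite{Ko} and, in the form where all witnesses but one are known,
to Kraj\'\i\v cek, Pudl\'ak, and Takeuti \cite{KPT}. In \cite{BD},
low-degree polynomials keep the number of variables of the compiled circuit
small. Here they keep the circuit itself small, by way of the design and the
stored tables of \cite{NW}. Designs were used for direct products by
Impagliazzo and Wigderson \cite{IW}, and with tables of $\NP$ witnesses by
Kraj\'\i\v cek \cite{Kra}. The converses use the algorithm of \cite{HR,HLM}
and the hashing argument of \cite{IL}. What is new is that these pools can
stand in for a signature scheme, and the characterizations that result.

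\paragraph{Organization.}
Section~\ref{sec:model} sets conventions. Sections~\ref{sec:encoding}
and~\ref{sec:loo} give the two lemmas that all the lower bounds share.
Section~\ref{sec:explicit} treats worst-case hardness.
Sections~\ref{sec:design} and~\ref{sec:transfer} prove
Theorem~\ref{thm:main}. Section~\ref{sec:converse} proves the converses and
completes Theorems~\ref{thm:worst} and~\ref{thm:average}.
Section~\ref{sec:limits} discusses what the method cannot give.

\section{Model and conventions}\label{sec:model}

Ordinary gates have fan-in at most two. The size of a circuit counts its
inputs, outputs, and wires. Randomized circuits use fair coins. A list of
variable length is represented by its length and a padded array. We write
$\log$ for the logarithm to base two and $[t]$ for $\{1,\ldots,t\}$. For a
dataset $X$, let $X^{-j}$ be $X$ with row $j$ replaced by the zero row.

We use Hoeffding's inequality in this form: a mean of $t$ independent
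$\bits$-valued variables exceeds its expectation by at least $\tau$ with
probability at most $e^{-2\tau^2t}$, and likewise for the lower tail. We
also use an immediate consequence of the definition of privacy. If $M$ is
$(1,\delta)$-private, and $M'(X)$ is within total variation distance $\tau$
of $M(X)$ for every $X$, then
\begin{equation}\label{eq:tv}
 M'\text{ is }(1,\delta+(1+e)\tau)\text{-private.}
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{@{}ll@{}}
\hline
Symbol & Meaning\\
\hline
$d$, $n$ & bits per row; number of rows, which is also the pool size\\
$\alpha$, $a$ & error in the marginals; exponent in the bound $n\le d^a$\\
$\ell$ & length of a source, or size of the verifier $V$\\
$u$, $\mu$ & instance length of $V$; fraction of instances with a witness\\
$\eta$ & failure probability of the solver\\
$t$, $\theta$ & sources per bundle; witnesses required per bundle\\
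$D$ & number of coefficients of a design polynomial\\
$\sigma$ & seed from which all bundles are read\\
\hline
\end{tabular}
\caption{Notation. The last five lines concern
Sections~\ref{sec:design} and~\ref{sec:transfer}, apart from the first
meaning of $\ell$.}
\end{table}

\section{A quadratic encoding of solutions}\label{sec:encoding}

We use two published results. The first is the existence of quasilinear
proofs of proximity, due to Ben-Sasson and Sudan \cite{BS} and Dinur
\cite{Din}. There are constants $c_0,\rho>0$ and a polynomial-time algorithm
that maps a circuit $C'$ of size $s$, with input $x$, to at most
$s(\log2s)^{c_0}$ constraints. Each constraint reads at most $c_0$ bits of
$x$ and of an auxiliary string $\pi$, and the following hold.
\begin{itemize}
\item If $C'(x)=1$, then some $\pi$ satisfies all constraints, and it can be
computed from $C'$ and $x$ in polynomial time.
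\item If $(x,\pi)$ violates at most a fraction $\rho\tau$ of the
constraints, where $\tau<1$, then $x$ is within relative Hamming distance
$\tau$ of an input that $C'$ accepts.
\end{itemize}
The second is Spielman's family of systematic binary codes \cite{Spi}. They
have constant rate and linear-size encoding circuits, and they can be decoded
in polynomial time from a constant fraction $\tau_0$ of errors.

\begin{lemma}[Marginals determine a solution]\label{lem:encoding}
There are absolute constants $\alpha,c>0$ with the following property. Let
$C$ be a circuit of size at most $s$, and let $d\ge s(\log2s)^c$. Each input
$z$ accepted by $C$ has an encoding $\Enc(C,z)\in\bits^d$. If all rows of
$X$ are such encodings and $Y$ is $\alpha$-close to $X$, then $\Dec(C,Y)$ is
an input accepted by $C$. The maps $\Enc$ and $\Dec$, which take the
description of $C$ as an input, have circuits of size polynomial in $d$ and
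in the length of $Y$.
\end{lemma}
\begin{proof}
Pad the input of $C$ to a length that depends only on $s$. Let $C'$ accept
the codewords of the inputs that $C$ accepts. Since the code is systematic,
$C'$ has size $O(s)$. Apply the proof of proximity to $C'$.

Consider a constraint $\varphi$ on bits $x_1,\ldots,x_r$, where $r\le c_0$.
Add one new bit $v_b$ for each assignment $b\in\bits^r$ that satisfies it,
and put
\[
 \Phi_\varphi=\Bigl(1-\sum_bv_b\Bigr)^2
 +\sum_bv_b\Bigl(\sum_{i:b_i=0}x_i+\sum_{i:b_i=1}(1-x_i)\Bigr).
\]
This polynomial has degree at most two. Its values on Boolean points are
nonnegative integers. It vanishes exactly when one $v_b$ equals $1$, the
others equal $0$, and $(x_1,\ldots,x_r)=b$. In particular it is at least $1$
when $\varphi$ is violated. The absolute values of its coefficients sum to
at most a constant $K$. Let $\Phi$ be the average of $\Phi_\varphi$ over all
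constraints.

The row $\Enc(C,z)$ consists of the codeword of $z$, its proof $\pi$, the
matching bits $v_b$, and zero padding. It fits in $d$ bits if $c$ is large
enough, and $\Phi$ vanishes on it.

On Boolean points, each nonconstant monomial of $\Phi$ has the form $x_ix_k$
with $i\le k$. The average of $\Phi$ over $X$ is zero, so its average over
$Y$ is at most $K\alpha$. Take $\alpha=\rho\tau_0/K$. A row of $Y$ that
minimizes $\Phi$ violates at most a fraction $\rho\tau_0$ of the constraints.
Its first part is therefore within distance $\tau_0$ of the codeword of an
accepted input. The map $\Dec$ finds this row and decodes it.
\end{proof}

\section{Leaving out one row}\label{sec:loo}

The next lemma is our only use of privacy in the lower bounds.

\begin{lemma}[Leave one out]\label{lem:loo}
Let $\omega$ be a random variable that determines a dataset $X$ with $n$
rows, a private sanitizer $M$, and sets of outputs $A_1,\ldots,A_n$. If
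$\Pr[M(X)\in A_1\cup\cdots\cup A_n]\ge1/2$, then there is a fixed index $j$
with
\[
 \Pr[M(X^{-j})\in A_j]\ge\frac1{7n}.
\]
Both probabilities are over $\omega$ and the coins of $M$.
\end{lemma}
\begin{proof}
For each value of $\omega$ and each $j$, privacy gives
\[
 \Pr[M(X)\in A_j]\le e\Pr[M(X^{-j})\in A_j]+\frac1{10n}.
\]
Sum over $j$ and average over $\omega$. This yields
$\sum_j\Pr[M(X^{-j})\in A_j]\ge(1/2-1/10)/e>1/7$.
\end{proof}

\section{Explicit pools and worst-case hardness}\label{sec:explicit}

Here a source is a circuit with a description of length $\ell$. Its
witnesses are its satisfying assignments, padded to $\ell$ bits. For a pool
$Q=(E_1,\ldots,E_n)$ with $n<2^\ell$, let $C_Q$ be the circuit on $2\ell$
inputs defined by
\[
 C_Q(j,w)=1\iff j\in[n]\text{ and }w\text{ satisfies }E_j.
\]
It looks up $E_j$ and runs a universal circuit, so it has size at most
$n\ell^{c_1}$ for an absolute constant $c_1$ and all large $\ell$. Its
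description is computed from $Q$ alone.

\begin{proposition}[Domination with explicit pools]\label{prop:worst}
Statement 3 of Theorem~\ref{thm:worst} implies $\NP\subseteq\Ppoly$.
\end{proposition}
\begin{proof}
Fix an integer $k$ with $k\gamma\ge c_1+1$. For large $\ell$ put $d=\ell^k$,
and let $M$ be the assumed sanitizer, with $n\le d^{1-\gamma}$ rows. Then
$C_Q$ has size at most $s=d/\ell$, and $d\ge s(\log2s)^c$. So
Lemma~\ref{lem:encoding} applies. Fix a witness $w(E)$ for each satisfiable
source $E$.

Let $U$ be a nonempty set of satisfiable sources. Draw $E_1,\ldots,E_n$
independently and uniformly from $U$, and let row $j$ of $X$ be
$\Enc(C_Q,(j,w(E_j)))$. Let $A_j$ consist of the outputs that decode to a
pair $(j,w)$ in which $w$ satisfies $E_j$. By accuracy and
Lemma~\ref{lem:encoding}, $M(X)$ lies in some $A_j$ with probability at
least $2/3$. Lemma~\ref{lem:loo} gives an index $j$ with
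$\Pr[M(X^{-j})\in A_j]\ge1/(7n)$. By averaging, we can fix the coins of $M$
and all sources other than $E_j$ so that this bound holds over $E_j$ alone.

Store the fixed sources and their witnesses. On input $E$, a \emph{tester}
places $E$ at position $j$, builds $C_Q$, and encodes the other $n-1$ rows.
It runs $M$ on $X^{-j}$ and decodes the result. The tester has size
$\ell^{O(1)}$, and it finds a witness for at least a fraction $1/(7n)$ of
$U$.

Begin with the set of all satisfiable sources, and repeatedly remove those
solved by a tester for the current set. After $7n(\ell+1)$ rounds at most
$2^\ell e^{-(\ell+1)}<1$ sources remain. Running all testers and checking
their outputs decides satisfiability in polynomial size.
\end{proof}

The bound on $n$ was needed only to fit an encoding of $C_Q$ into a row. It
disappears when the query is handed to the sanitizer as a circuit.

\begin{proposition}[One query]\label{prop:single}
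Fix $a\ge1$. Suppose that for all large $d$ there is an $n\le d^a$ such that,
for every $s\ge d$, some randomized circuit of size $(s+n)^a$ does the
following. It receives a circuit $C$ of size at most $s$ with $d$ inputs,
and a dataset with $n$ rows. It is private for each fixed $C$. With
probability at least $2/3$ it outputs a list in which the fraction of rows
accepted by $C$ is within $1/2$ of that fraction in the dataset. Then
$\NP\subseteq\Ppoly$.
\end{proposition}
\begin{proof}
Take $d=2\ell$ and $C=C_Q$, and let row $j$ be $(j,w(E_j))$ itself. All rows
are accepted, so an accurate output contains an accepted row. Let $\Dec$
return the first such row. The rest of the preceding proof is unchanged,
since Lemma~\ref{lem:loo} allows the sanitizer to depend on the pool.
\end{proof}

\section{Compressed pools}\label{sec:design}

Fix an integer $a\ge1$, a circuit $V(y,w)$ of size $\ell$ with
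$y\in\bits^u$, and $0<\eta\le1/2$. A source is now an instance $y$. Let
$\mu$ be the fraction of sources that have a witness. We assume $\mu>\eta$,
since otherwise every circuit is an $\eta$-solver.

In this section $t\ge\max(\ell,2)$ is a power of two, and $D,n$ are positive
integers with $D\le t$ and $n\le t^{2D}$. Their values are chosen in
Section~\ref{sec:transfer}.

\subsection{The polynomial design}

Let $\F$ be the field with $t^2$ elements. Since $tu\le t^2$, we can fix
distinct elements $\xi_{b,i}\in\F$ for $b\in[t]$ and $i\in[u]$. For
$j\in[n]$, let $P_j$ be the polynomial over $\F$ whose $D$ coefficients are
the digits of $j-1$ in base $t^2$. A \emph{seed} is a table
$\sigma:\F\times\F\to\bits$. It determines the sources
\begin{equation}\label{eq:sources}
 y_{j,b}=\bigl(\sigma(\xi_{b,i},P_j(\xi_{b,i}))\bigr)_{i\in[u]}
 \qquad(j\in[n],\ b\in[t]).
\end{equation}
The $j$th \emph{bundle} is $\mathbf y_j=(y_{j,1},\ldots,y_{j,t})$.

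\begin{lemma}[Small overlaps]\label{lem:design}
For a uniform seed, each bundle consists of $t$ independent uniform sources.
Two different bundles read at most $D-1$ common entries of the seed.
\end{lemma}
\begin{proof}
The entries read by one bundle have distinct first coordinates. An entry read
by bundles $j\ne j'$ gives a root of the nonzero polynomial $P_j-P_{j'}$,
whose degree is less than $D$.
\end{proof}

\subsection{The compiled circuit}

Put $\theta=\lceil(\mu-\eta/2)t\rceil$. A \emph{certificate} for a bundle
$(y_1,\ldots,y_t)$ is a tuple $W=(w_1,\ldots,w_t)$ such that
$V(y_b,w_b)=1$ for at least $\theta$ indices $b$. Define
\[
 H_\sigma(j,W)=1\iff j\in[n]\text{ and }W\text{ is a certificate for }
 \mathbf y_j.
\]

\begin{lemma}[Size does not grow with the pool]\label{lem:size}
There is an absolute integer constant $c_2$ such that
Lemma~\ref{lem:encoding} applies to $H_\sigma$ with $d=t^{c_2}$. The
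description of $H_\sigma$ is computed from $\sigma$ by a circuit of size
$t^{O(1)}$. Neither exponent depends on $D$ or $n$.
\end{lemma}
\begin{proof}
The index $j$ has at most $2D\log t+1=O(t^2)$ bits. The circuit compares $j$
with $n$ and evaluates $P_j$ at no more than $t^2$ points, with $D\le t$
field multiplications for each. It looks up the resulting entries among the
$t^4$ bits of $\sigma$, runs $t$ copies of $V$, and counts the acceptances.
This takes size $t^{O(1)}$. The wiring is the same for all seeds, which
enter only as constants.
\end{proof}

\subsection{The hard distribution}

We need a rule that selects a certificate from the bundle alone. Ben-David,
Chor, Goldreich, and Luby \cite{BCGL} give a randomized polynomial-time
algorithm that makes one round of SAT queries and finds a satisfying
assignment of a satisfiable circuit with probability at least $1/2$. Run it
$tu+1$ times in parallel on the certificates of a bundle, and keep the first
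valid result. There are $2^{tu}$ bundles, so one choice of coins works for
every bundle that has a certificate. Fix these coins. We obtain a function
$\sel$ that returns a certificate when there is one, and $\bot$ otherwise.
It has a circuit of size $t^{O(1)}$ with no two SAT gates on a path.

Let $d=t^{c_2}$. The dataset $X(\sigma)$ has the rows
\begin{equation}\label{eq:rows}
 X_j(\sigma)=
 \begin{cases}
 \Enc\bigl(H_\sigma,(j,\sel(\mathbf y_j))\bigr)&
   \text{if }\sel(\mathbf y_j)\ne\bot,\\
 0^d&\text{otherwise.}
 \end{cases}
\end{equation}
The map $\sigma\mapsto X(\sigma)$ is a generator of size $nt^{O(1)}$.

\section{From the sanitizer to an average-case solver}\label{sec:transfer}

Set $D=ac_2$. Choose a constant $t_0\ge\max(D,2)$ such that
$\sqrt t/2\ge\ln12+D\ln t$ for all $t\ge t_0$. Let $t$ be the least power of
two with
\[
 t\ge\max(t_0,\ell,\eta^{-4}),
\]
and let $d=t^{c_2}$. Any $n\le d^a=t^D$ is then allowed in
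Section~\ref{sec:design}. Since $\eta^2t\ge\sqrt t$, we have
\begin{equation}\label{eq:tail}
 e^{-\eta^2t/2}\le\frac1{12n}.
\end{equation}
Increasing $t_0$ makes $d$ larger than any prescribed constant. Below,
$O_a(1)$ denotes a constant that depends only on $a$ and $t_0$.

\begin{lemma}[Typical seeds force progress]\label{lem:good}
Let $S\subseteq\bits^u$ have density at most $\mu-\eta$. With probability at
least $5/6$ over $\sigma$, every bundle has a certificate and fewer than
$\theta$ of its sources lie in $S$.
\end{lemma}
\begin{proof}
Fix a bundle. Its sources are independent and uniform. It lacks a
certificate only if fewer than $(\mu-\eta/2)t$ of them have a witness. It has
$\theta$ sources in $S$ only if at least $(\mu-\eta/2)t$ of them lie in $S$.
By Hoeffding's inequality each event has probability at most
$e^{-\eta^2t/2}$. Apply \eqref{eq:tail} and a union bound over these $2n$
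events.
\end{proof}

\begin{lemma}[One tester]\label{lem:tester}
Let $M$ be a private sanitizer that is $\alpha$-accurate on the distribution
of $X(\sigma)$, and let $S\subseteq\bits^u$ have density at most $\mu-\eta$.
There is a circuit $T$ of size $(t|M|)^{O_a(1)}$ such that, for uniform $y$,
\[
 \Pr[\,y\notin S\text{ and }V(y,T(y))=1\,]\ge\frac1{7nt}.
\]
The size bound does not depend on $S$.
\end{lemma}
\begin{proof}
Let $A_j$ be the set of outputs $Y$ for which $\Dec(H_\sigma,Y)=(j,W)$ and,
for some $b$, the string $w_b$ is a witness for $y_{j,b}$ and
$y_{j,b}\notin S$.

\paragraph{All rows present.}
With probability at least $2/3-1/6=1/2$, the seed is as in
Lemma~\ref{lem:good} and $M(X(\sigma))$ is $\alpha$-close to $X(\sigma)$. In
that case all rows are encodings of accepted inputs. By
Lemma~\ref{lem:encoding}, the output decodes to an index $j$ and a
certificate for $\mathbf y_j$. This certificate has witnesses for at least
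$\theta$ positions, and fewer than $\theta$ positions hold a member of $S$.
Hence the output lies in $A_j$.

\paragraph{One row erased.}
Lemma~\ref{lem:loo} gives an index $j$ for which
$M(X^{-j}(\sigma))\in A_j$ with probability at least $1/(7n)$. So there is a
position $b$ such that, with probability at least $1/(7nt)$, the source
$y_{j,b}$ is outside $S$ and the decoded string $w_b$ is a witness for it.
Fix the coins of $M$, and fix all entries of $\sigma$ except the $u$ entries
that form $y_{j,b}$, so that this probability does not decrease. The seed is
now a function $\sigma(y)$ of one uniform source $y=y_{j,b}$.

\paragraph{Computing the other rows.}
For $j'\ne j$, Lemma~\ref{lem:design} shows that $\mathbf y_{j'}$ depends on
at most $D-1$ bits of $y$. The same is true of $\sel(\mathbf y_{j'})$. Store
its values in a table with at most $2^{D-1}$ entries.

On input $y$, the tester forms $\sigma(y)$ and the description of
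$H_{\sigma(y)}$. It reads the $n-1$ tables and applies $\Enc$ as in
\eqref{eq:rows}. This produces $X^{-j}(\sigma(y))$ exactly, without SAT
gates. The tester then runs $M$ with the fixed coins, applies $\Dec$, and
outputs $w_b$. It never tests membership in $S$. Its size is polynomial in
$t$, $n$, $2^D$, and $|M|$, and $n\le t^D$.
\end{proof}

\begin{theorem}[Transfer]\label{thm:transfer}
With the parameters above, a private sanitizer $M$ that is $\alpha$-accurate
on the distribution of $X(\sigma)$ yields an $\eta$-solver for $V$ of size
$(|M|\ell/\eta)^{O_a(1)}$.
\end{theorem}
\begin{proof}
Keep a collection of testers, initially empty, and let $S$ be the set of
sources for which one of them outputs a witness. While $S$ has density at
most $\mu-\eta$, add the tester of Lemma~\ref{lem:tester}. Each addition
raises the density by at least $1/(7nt)$, so there are at most $7nt$ of
them. The solver runs all testers and returns an output that $V$ accepts, if
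there is one. It misses less than a fraction $\eta$ of all sources. Finally,
$t\le(\ell/\eta)^{O_a(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may round $a$ up to an integer. Take $t_0$ large enough that the assumed
sanitizer exists in dimension $d=t^{c_2}$, and use its number of rows as
$n$. It is accurate on every dataset, hence on $X(\sigma)$, and its size is
at most $d^a\le(\ell/\eta)^{O_a(1)}$. Apply Theorem~\ref{thm:transfer}. The
resulting exponent does not depend on $V$ or $\eta$.
\end{proof}

\section{Converses}\label{sec:converse}

\subsection{From worst-case algorithms}

We run private multiplicative weights \cite{HR,HLM}, with approximate
counting in place of the explicit table of weights. Two standard facts about
privacy are needed; see \cite[Sections~3.4 and~3.5]{DR}.

The \emph{exponential mechanism} with parameter $\varepsilon_0$ selects one
of $k$ candidates whose scores change by at most $1/n$ when a row changes.
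It is $(\varepsilon_0,0)$-private. With probability at least $1-\tau$, the
selected score is within $2\ln(k/\tau)/(\varepsilon_0n)$ of the maximum. By
\emph{advanced composition}, $R$ adaptively chosen
$(\varepsilon_0,0)$-private steps are together
$(\varepsilon_0\sqrt{2R\ln(1/\delta)}+R\varepsilon_0(e^{\varepsilon_0}-1),
\delta)$-private for every $\delta>0$.

\begin{proposition}\label{prop:mw}
If $\NP\subseteq\Ppoly$, then statement 2 of Theorem~\ref{thm:worst} holds.
\end{proposition}
\begin{proof}
Fix $\beta=2^{-h}\le\alpha/8$, and put $R=d/\beta^2$. Let $\mathcal Q$ be
the set of functions $\pm x_ix_k$, and write $g(X)$ for the average of $g$
over the rows of $X$.

\paragraph{The algorithm.}
In round $r\in[R]$, the functions $g_1,\ldots,g_{r-1}\in\mathcal Q$ have
been chosen. Let $p_r$ be the distribution on $\bits^d$ proportional to
$\prod_{r'<r}(2^h+g_{r'}(x))$. The total weight, and the weight of the set
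$x_i=x_k=1$, are $\#\mathsf P$ functions of the earlier choices. Such
functions can be approximated within any fixed relative error in
deterministic polynomial time with a $\Sigma_2^p$ oracle \cite{Sto}. Under
our assumption they can therefore be approximated by polynomial-size
circuits. Compute in this way numbers $e_r(g)$ within $\beta$ of
$\E_{p_r}g$, for all $g\in\mathcal Q$. Select $g_r$ by the exponential
mechanism, with scores $g(X)-e_r(g)$ and
$\varepsilon_0=(8R\ln(20n))^{-1/2}$.

At the end let $\bar p$ and $\bar e$ be the averages of the $p_r$ and the
$e_r$. By Hoeffding's inequality, some list of $O(\beta^{-2}\log d)$ samples
from $\bar p$ has all marginals within $\beta$ of those of $\bar p$, and so
within $2\beta$ of $\bar e$. Use $\NP$ search to find and output a list of
that length whose marginals are within $2\beta$ of $\bar e$.

\paragraph{Privacy.}
Only the selections read $X$. Together they are $(1,1/(20n))$-private, by
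advanced composition. A circuit can sample them to within total variation
distance $1/(100n)$, and then \eqref{eq:tv} gives privacy.

\paragraph{Accuracy.}
With probability at least $9/10$, each of the $R$ selected scores is within
$O(\sqrt d\,\log^{3/2}d/n)$ of the maximum. For large $d$ this is at most
$\beta$. In that event, for every $g$ and $r$,
\begin{equation}\label{eq:select}
 g(X)-\E_{p_r}g\le g_r(X)-\E_{p_r}g_r+3\beta.
\end{equation}
The weight of one point is at most the total weight, so for every $x$
\[
 \prod_r(1+\beta g_r(x))\le2^d\prod_r(1+\beta\,\E_{p_r}g_r).
\]
Take logarithms, use $z-z^2\le\ln(1+z)\le z$ for $|z|\le1/2$, and average
over the rows $x$ of $X$. This gives
\[
 \frac1R\sum_r\bigl(g_r(X)-\E_{p_r}g_r\bigr)\le\beta+\frac d{\beta R}=2\beta.
\]
With \eqref{eq:select}, and since $\mathcal Q$ is closed under negation, the
marginals of $\bar p$ are within $5\beta$ of those of $X$. The output is
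thus $8\beta$-close to $X$, with probability at least
$9/10-1/(100n)>2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Proposition~\ref{prop:mw} shows that 1 implies 2. Statement 2 implies 3 with
$\gamma=1/3$. Proposition~\ref{prop:worst} shows that 3 implies 1.
\end{proof}

\subsection{From average-case algorithms}

An \emph{inverter} for a circuit $f$ is a circuit that, given $f(r)$ for
uniform $r$, finds a preimage with probability at least $19/20$. The next
lemma is the argument of \cite{IL}, in the form we need.

\begin{lemma}[Inversion]\label{lem:invert}
If $\NP$ search is easy on average, then every circuit $f$ has an inverter
of size $|f|^{O(1)}$.
\end{lemma}
\begin{proof}
Let $f:\bits^k\to\bits^m$. A value $y$ has \emph{class} $i$ if
$2^i\le|f^{-1}(y)|<2^{i+1}$. For $0\le i\le k$, consider instances $(g,h,v)$
that consist of affine maps over $\F_2$,
\[
 g:\bits^{k-i+7}\to\bits^k,\qquad h:\bits^m\to\bits^{k-i+14},
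\]
and a string $v\in\bits^{k-i+14}$. A witness is an $x$ with $h(f(g(x)))=v$.
Take an $\eta$-solver for this problem with $\eta=2^{-22}/(k+1)$. Given $y$,
try every $i$: choose uniform $g$ and $h$, run the solver on $(g,h,h(y))$,
and check whether $g(x)$ is a preimage of $y$.

Fix $y$ of class $i$. Uniform affine maps are pairwise independent, so each
of the following events has probability at most $1/128$.
\begin{enumerate}
\item No $x$ has $f(g(x))=y$. The expected number of such $x$ is at least
$128$, and Chebyshev's inequality applies.
\item Another value of $f\circ g$ collides with $y$ under $h$. There are at
most $2^{k-i+7}$ such values.
\item Another value of class $i$ collides with $y$ under $h$. There are at
most $2^{k-i}$ such values.
\end{enumerate}
Now let $y=f(r)$ be random. When the third event does not occur, the triple
$(g,h,h(y))$ determines $y$ within its class, and this value has probability
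less than $2^{i+1-k}$. So each triple arises from class $i$, outside the
third event, with at most $2^{15}$ times its uniform probability. Summed over
all classes, failures of the solvers contribute at most
$(k+1)2^{15}\eta=1/128$. If none of these four events occurs, we find a
preimage. The total failure probability is at most $1/32$, and the coins can
be fixed.
\end{proof}

\begin{lemma}[An inverter gives a sanitizer]\label{lem:sanitize}
Let $d$ be large, let $n\ge d^3$, and let $G'$ be a generator without SAT
gates. There is a circuit $f$ of size $|G'|^{O(1)}$ such that any inverter
$I$ for $f$ gives a private sanitizer of size $(|G'|+|I|)^{O(1)}$. On the
distribution of $G'$, its output is $\alpha$-close to its input with
probability at least $19/20$.
\end{lemma}
\begin{proof}
Let $c(X)$ be the vector of the $k\le d^2$ marginals of $X$, multiplied by
$n$. Changing a row changes each entry by at most one. So adding independent
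integer noise $Z$, with $\Pr[Z=z]$ proportional to $e^{-|z|/k}$, to each
entry is $(1,0)$-private. Some noise term exceeds $\alpha n/2$ in absolute
value with probability at most
\[
 2d^2e^{-\alpha n/(2d^2)}\le2ne^{-\alpha n^{1/3}/2}\le\frac1{100n}.
\]
Hence there is a sampling circuit $N(r')$ of size $n^{O(1)}$ whose entries
never exceed $\alpha n/2$ in absolute value, and whose output is within total
variation distance $1/(50n)$ of the ideal noise. By \eqref{eq:tv}, releasing
$c(X)+N(r')$ is private.

Put $f(r,r')=c(G'(r))+N(r')$. The sanitizer applies $I$ to $c(X)+N(r')$,
obtains a pair $(\tilde r,\tilde r')$, and outputs $G'(\tilde r)$. This is
postprocessing, so it is private. If the inversion succeeds, the counts of
$G'(\tilde r)$ and of $X$ differ by at most $\alpha n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Assume statement 2. For given $V$ and $\eta$, use the parameters of
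Section~\ref{sec:transfer} with $n=d^a$. The generator \eqref{eq:rows} has
size $(\ell/\eta)^{O_a(1)}$, and therefore so does a sanitizer for it.
Theorem~\ref{thm:transfer} gives statement 1.

Assume statement 1, and let $G$ be a generator with $n\ge d^3$ rows. The
query at each SAT gate is computed from the random input $r$ by an ordinary
circuit. Finding a satisfying assignment of that query is thus a search
problem with uniform instance $r$. Replace the gate by a
$1/(20|G|)$-solver, followed by a check of the assignment. We obtain an
ordinary circuit $G'$ of size $|G|^{O(1)}$ that agrees with $G$ on at least
$19/20$ of its inputs. Lemmas~\ref{lem:invert} and~\ref{lem:sanitize} give a
private sanitizer of size $|G|^{a'}$ that succeeds on $G$ with probability at
least $9/10$. The constant $a'$ does not depend on $n$. Statement 2 follows
for any integer $a\ge\max(3,a')$.
\end{proof}

\section{Limits of the method}\label{sec:limits}

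The hard datasets of \cite{DNRRV,UV} can be sampled in polynomial time,
whereas \eqref{eq:rows} uses SAT gates. Some such difference is unavoidable
if one-way functions are to be removed.

\begin{proposition}[Samplable data]\label{prop:samplable}
Let $G_d$ be a polynomial-size family of generators without SAT gates, with
$n\ge d^3$ rows. Suppose that no polynomial-size family of private
sanitizers is $\alpha$-accurate on $G_d$ for all large $d$. Then some
polynomial-size circuit family has no polynomial-size family of inverters.
That is, it is a nonuniform, infinitely-often, weak one-way function.
\end{proposition}
\begin{proof}
Take the circuits $f$ of Lemma~\ref{lem:sanitize}.
\end{proof}

There is also a reason why explicit pools stop near $n=d$. Sample $O(d)$
monomials of the polynomial $\Phi$ in Lemma~\ref{lem:encoding}, with
probabilities proportional to the absolute values of their coefficients. By
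Hoeffding's inequality and a union bound over the $2^d$ points, the sample
estimates $\Phi$ everywhere to within any fixed constant. The test that the
output must pass is thus described by $O(d\log d)$ bits, and it cannot list
many more than $d$ unrelated sources. Larger pools need a short description.
Ours comes from a random seed, which is why Theorem~\ref{thm:main} has an
average-case conclusion. This explains the present proof. It does not rule
out a different one.

Finally, the choice $\varepsilon=1$ is immaterial, since any other constant
changes only the number $7$ in Lemma~\ref{lem:loo}. The value of $\delta$
cannot be raised much. Publishing $O(\log d)$ randomly chosen rows is
$\alpha$-accurate and $(0,O(\log d)/n)$-private.

\section{Conclusion and open problems}\label{sec:conclusion}

The hardness of private synthetic data does not depend on signatures. An
efficient private sanitizer solves one member of a pool from the solutions
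of the others, and domination turns this ability into an algorithm for
$\NP$. With sublinearly many rows the exact assumption is
$\NP\not\subseteq\Ppoly$. With polynomially many rows, average-case hardness
suffices, and it is exact for data generated with parallel $\NP$ queries.

We leave three problems.
\begin{enumerate}
\item \emph{Arbitrary data with many rows.} For pairwise marginals and $n$
superlinear in $d$, a sanitizer for all datasets follows from
$\NP\subseteq\Ppoly$ and implies that $\NP$ search is easy on average. Is it
equivalent to either statement?
\item \emph{Uniform assumptions.} Can the stored witnesses be avoided, so
that uniform hardness of $\NP$ rules out uniform sanitizers?
\item \emph{Numerical answers.} Our reductions decode a witness from an
output row. Is there a noncryptographic barrier for algorithms that only
output answers to a large family of counting queries?
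\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{BD} S.~Ben Daniel. Near-inverse-linear barriers for explicit affine
witness isolation. arXiv:2610.11432, 2026.
\bibitem{BCGL} S.~Ben-David, B.~Chor, O.~Goldreich, and M.~Luby. On the
theory of average case complexity. \emph{J. Comput. Syst. Sci.} 44, 1992.
\bibitem{BS} E.~Ben-Sasson and M.~Sudan. Short PCPs with polylog query
complexity. \emph{SIAM J. Comput.} 38, 2008.
\bibitem{BLR} A.~Blum, K.~Ligett, and A.~Roth. A learning theory approach to
noninteractive database privacy. \emph{J. ACM} 60, 2013.
\bibitem{BT} A.~Bogdanov and L.~Trevisan. Average-case complexity.
\emph{Found. Trends Theor. Comput. Sci.} 2, 2006.
\bibitem{DKMW} H.~Dell, V.~Kabanets, D.~van Melkebeek, and O.~Watanabe. Is
Valiant--Vazirani's isolation probability improvable? \emph{Comput.
Complexity} 22, 2013.
\bibitem{Din} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM}
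54, 2007.
\bibitem{DNRRV} C.~Dwork, M.~Naor, O.~Reingold, G.~Rothblum, and S.~Vadhan.
On the complexity of differentially private data release: efficient
algorithms and hardness results. \emph{STOC}, 2009.
\bibitem{DR} C.~Dwork and A.~Roth. The algorithmic foundations of
differential privacy. \emph{Found. Trends Theor. Comput. Sci.} 9, 2014.
\bibitem{GGK} B.~Ghazi, C.~Guzm\'an, P.~Kamath, A.~Knop, R.~Kumar, and
P.~Manurangsi. Computational hardness of private coreset. arXiv:2602.17488,
2026.
\bibitem{HLM} M.~Hardt, K.~Ligett, and F.~McSherry. A simple and practical
algorithm for differentially private data release. \emph{NIPS}, 2012.
\bibitem{HR} M.~Hardt and G.~Rothblum. A multiplicative weights mechanism
for privacy-preserving data analysis. \emph{FOCS}, 2010.
\bibitem{Imp} R.~Impagliazzo. A personal view of average-case complexity.
\emph{Structure in Complexity Theory}, 1995.
\bibitem{IL} R.~Impagliazzo and L.~Levin. No better ways to generate hard NP
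instances than picking uniformly at random. \emph{FOCS}, 1990.
\bibitem{IW} R.~Impagliazzo and A.~Wigderson. P = BPP if E requires
exponential circuits: derandomizing the XOR lemma. \emph{STOC}, 1997.
\bibitem{Ko} K.~Ko. On self-reducibility and weak P-selectivity.
\emph{J. Comput. Syst. Sci.} 26, 1983.
\bibitem{Kra} J.~Kraj\'\i\v cek. On the proof complexity of the
Nisan--Wigderson generator based on a hard NP $\cap$ coNP function.
\emph{J. Math. Log.} 11, 2011.
\bibitem{KPT} J.~Kraj\'\i\v cek, P.~Pudl\'ak, and G.~Takeuti. Bounded
arithmetic and the polynomial hierarchy. \emph{Ann. Pure Appl. Logic} 52,
1991.
\bibitem{NW} N.~Nisan and A.~Wigderson. Hardness vs randomness.
\emph{J. Comput. Syst. Sci.} 49, 1994.
\bibitem{Spi} D.~Spielman. Linear-time encodable and decodable
error-correcting codes. \emph{IEEE Trans. Inform. Theory} 42, 1996.
\bibitem{Sto} L.~Stockmeyer. On approximation algorithms for \#P.
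\emph{SIAM J. Comput.} 14, 1985.
\bibitem{UV} J.~Ullman and S.~Vadhan. PCPs and the hardness of generating
synthetic data. \emph{J. Cryptology} 33, 2020. Preliminary version in
\emph{TCC}, 2011.
\bibitem{Wee} H.~Wee. Finding Pessiland. \emph{TCC}, 2006.
\end{thebibliography}

\end{document}
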